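\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\rank}{\operatorname{rank}}

\title{Polynomial Quantum Elliptic Cohomology From\\ Ward Identities of Surface Defects}
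\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study vortex partition functions of four-dimensional $\cN=1$ gauge theories on $T^2\times D^2$ with insertions of $\cN=(0,2)$ surface defects. For every connected reductive gauge group, all anomaly-free matter and massive flavor fugacities, we prove that the defects modulo their Ward identities form a finitely generated projective module over the ring of Laurent polynomials in the Novikov variables. When the rotation of the disk is switched off, the module is a commutative ring. For products of unitary groups the module is free, and we prove that the vortex partition functions of any regular phase form a complete set of solutions. The Ward identities therefore account for all linear relations among these partition functions, they close on finitely many defects, and they are the same in all such phases. The rank is the Euler characteristic of the Higgs branch whenever the latter is smooth, and it is a sum of cubes of determinants for every abelian theory. This extends the single Ward identity found by Brunner, Cheng and Jockers for a class of $\mathrm{U}(1)$ theories to a finite and complete system.
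\end{abstract}

\section{Introduction}

Gauge theories with four supercharges have protected sectors that can be solved exactly, and these sectors deform the classical geometry of the Higgs branch. In two dimensions the vacuum equations present a quantum cohomology ring \cite{Witten,Batyrev}, and the vortex partition function, known in geometry as the I~function, solves the associated differential equations \cite{Givental}. In three dimensions quantum K~theory and difference equations take over this role \cite{JM}. Two properties make these correspondences useful: the observables modulo their relations have finite rank, and the vortex sums supply all solutions of the relations.

In four dimensions the observables are surface defects, and the vacuum equations involve theta functions \cite{NS}. Anomaly cancellation makes these equations well defined on the torus of gauge holonomies, and their solutions are counted in examples in ref.~\cite{CKW}. The vortex sums on $T^2\times D^2$ appear in refs.~\cite{NP,Poggi,LNP}.

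Brunner, Cheng and Jockers \cite{BCJ} propose these sums as the basis of quantum elliptic cohomology. They compute them for a class of $\mathrm{U}(1)$ theories, relate anomalies to Thom sheaves, and write down the corresponding series for $\mathrm{U}(1)^r$ and $\mathrm{U}(k)$. For $\mathrm{U}(1)$ they find a difference equation, which they interpret as a Ward identity among surface defects. This equation has infinite order, like those of ref.~\cite{KS}. It does not say how many defects are independent, whether further relations exist, or how different phases are related. In parallel, ref.~\cite{CSZ} derives candidate ring relations in examples. More recently, ref.~\cite{BHL} constructs quantum products in generalized cohomology theories from stable maps. That construction works over a completed Novikov ring, and elliptic cohomology over a global base is left to later work.

In this paper we answer the three questions just raised. Along the way we find that the four-dimensional theory needs no completion: all of its structure constants are Laurent polynomials in the Novikov variables $Q$. This fails in two dimensions already for the resolved conifold.

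In Section~\ref{sec:ward} we define, for an arbitrary gauge group $G$, the module $\cM_G$ of surface defects modulo Ward identities. It is a module over $R=\bC[\pi_1(G)]$, and its definition involves no choice of phase. It is an elliptic relative of Aomoto's $q$-de Rham cohomology \cite{Aomoto}, whose elliptic version for integrals of type $BC_n$ is analyzed in refs.~\cite{RS,IN}.

In Section~\ref{sec:finite} we prove that $\cM_G$ is finitely generated and projective over $R$ (Theorem~\ref{thm:finite}). For an abelian theory with charge vectors $\rho_i$ it is free, with
\begin{equation}\label{eq:introrank}
 \rank\cM_G=\sum_{I:\ \zeta\in\cone(\rho_I)}|\det\rho_I|^3 \ .
\end{equation}
Here $I$ runs over the bases among the charge vectors, and $\zeta$ is any generic Fayet--Iliopoulos parameter. The proof uses the cell complex of a periodic hyperplane arrangement, an idea from commutative algebra and toric geometry \cite{BS,BPS,HHL}. The new observation is that anomaly cancellation allows all line bundles in such a complex to be negative at the same time.

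In Section~\ref{sec:higgs} we compare $\cM_G$ with the Higgs branch $X_H$ for products of unitary groups (Theorem~\ref{thm:vortex}). If $X_H$ is smooth, the vortex partition functions give an isomorphism
\begin{equation}\label{eq:introiso}
 \cM_G\otimes_R\bK\ \simeq\ H^\bullet(X_H^{F_\nu})\otimes\bK \ ,
\end{equation}
where $\bK$ is the Novikov field of the phase and $F_\nu$ is the flavor subgroup determined by the fugacities. In particular $\rank\cM_G=\chi(X_H)$. The theorem also covers orbifolds and non-isolated fixed loci. In Section~\ref{sec:examples} we make the results explicit for the theories of ref.~\cite{BCJ}.

Finally, let us delimit what is proved. We define the vortex partition functions by the localization formula of ref.~\cite{BCJ}, in its abelianized form for non-abelian groups, and we treat them as formal series. No statement below depends on the existence of a virtual class, and we do not construct one.

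\section{Vortex Partition Functions With Surface Defects}\label{sec:ward}

In this section we express the vortex sums in terms of shift operators. We then determine when these operators act on elliptic functions, and we define the module of Ward identities.

\subsection{Gauge Theory Data and Theta Functions}

Let $E=\bC/(\bZ+\tau\bZ)$, and let $q=\ee^{2\pi\ii\eps}$ be the fugacity for rotations of the disk. We use the odd theta function $\vartheta$, which is the second of the two conventions allowed in ref.~\cite{BCJ}. It has simple zeros on $\bZ+\tau\bZ$ and obeys $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+\tau)=-\ee^{-\pi\ii\tau-2\pi\ii z}\vartheta(z)$. For $m\ge0$ we set
\begin{equation}
 (z)_m=\prod_{k=0}^{m-1}\vartheta(z+k\eps)\ ,\qquad
 (z)_{-m}=\prod_{k=1}^{m}\frac1{\vartheta(z-k\eps)}\ .
\end{equation}
For all integers $m,n$ one has
\begin{align}
 (z)_{m+n}&=(z)_m\,(z+m\eps)_n\ ,\label{eq:cocycle}\\
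 (z+n\tau)_{-m}&=(-1)^{nm}\,\ee^{\pi\ii nm\,(\tau n+2z-(m+1)\eps)}\,(z)_{-m}\ .\label{eq:quasi}
\end{align}

Let $G$ be the complexified gauge group, connected and reductive of rank $r$. We write $T$ for a maximal torus, $\Lambda$ for its cocharacter lattice, $W$ for the Weyl group and $\Lambda_{\rm cor}$ for the coroot lattice, so that $\pi_1(G)=\Lambda/\Lambda_{\rm cor}$. The gauge holonomies $u\in\ft=\Lambda\otimes\bC$ parametrize the abelian variety $A=\Lambda\otimes E$.

The matter representation $V$ comes with a decomposition into irreducible summands. Its weights $\rho_1,\dots,\rho_N$ are assumed to span $\ft^*$. Each weight carries a parameter $\nu_i\in\bC$, constant on each summand, which is the flavor holonomy plus $\mathfrak q_i\eps/2$ for R-charge $\mathfrak q_i$. We put
\begin{equation}
 x_i(u)=\rho_i(u)+\nu_i\ ,\qquad
 b_\beta(u)=\prod_{i=1}^N(x_i(u))_{-\rho_i(\beta)}\ ,\qquad
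 \Delta(u)=\prod_{\alpha>0}\vartheta(\alpha(u))\ ,
\end{equation}
where $\beta\in\Lambda$ and $\alpha$ runs over the positive roots.

The theory $\cT$ of ref.~\cite{BCJ} has gauge group $\mathrm U(1)$, $n+1$ fields of charge one and further fields of charges $-l_j<0$. Its vortex partition function in the $J$-th vacuum is $\sum_{d\ge0}Q^d\,b_d(-\nu_J)$. For non-abelian groups, ref.~\cite[Section 4.6]{BCJ} multiplies $b_\beta$ by the gaugino factor
\begin{equation}
 \prod_{\text{roots }\alpha}\frac1{(\alpha(u))_{-\alpha(\beta)}}
 =(-1)^{2\delta(\beta)}\frac{\Delta(u-\beta\eps)}{\Delta(u)}\ ,\qquad 2\delta=\sum_{\alpha>0}\alpha\ .
\end{equation}
A surface defect with elliptic genus $f(u)$ contributes the further factor $f(u-\beta\eps)$. The full term of flux $\beta$ is therefore $\Delta^{-1}S_\beta(\Delta f)$, where
\begin{equation}\label{eq:shift}
 (S_\beta g)(u)=(-1)^{2\delta(\beta)}\,b_\beta(u)\,g(u-\beta\eps)\ .
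\end{equation}
Eq.~\eqref{eq:cocycle} gives $S_\beta S_\gamma=S_{\beta+\gamma}$. We let $W$ act by $(wg)(u)=\operatorname{sgn}(w)\,g(w^{-1}u)$. Then $wS_\beta w^{-1}=S_{w\beta}$, so that $\Lambda\rtimes W$ acts on meromorphic functions on $\ft$.

\subsection{Anomalies and Shift Operators}

We allow the defects to be sections of a fixed line bundle. Let
\begin{equation}
 \Psi_0(u)=\prod_j\vartheta(\lambda_j(u)+t_j)^{e_j}\ ,\qquad \Psi=\Delta\Psi_0\ ,\qquad
 K=\sum_{\alpha>0}\alpha^{\otimes2}+\sum_je_j\lambda_j^{\otimes2}\ ,
\end{equation}
where the characters $\lambda_j$ of $T$, the constants $t_j$ and the integers $e_j$ form a $W$-invariant collection. The basic case is $\Psi_0=1$. Other choices compensate for an anomaly of the R-symmetry. We denote by $\bC(A)$ the field of rational functions on $A$.

\begin{lemma}\label{lem:anomaly}
All $S_\beta$ preserve $\Psi\cdot\bC(A)$ if and only if
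\begin{equation}\label{eq:anomaly}
 \sum_i\rho_i^{\otimes3}=0\quad\text{and}\quad
 \kappa:=\sum_i\big(\nu_i-\tfrac\eps2\big)\rho_i^{\otimes2}+\eps K\ \text{ is integral on }\Lambda\times\Lambda\ .
\end{equation}
\end{lemma}

\begin{proof}
We must decide when $b_\beta(u)\Psi(u-\beta\eps)/\Psi(u)$ is a function on $A$. Let $\gamma\in\Lambda$, $n_i=\rho_i(\gamma)$ and $m_i=\rho_i(\beta)$. Under $u\mapsto u+\gamma$ the expression is multiplied by $(-1)^{\sum n_im_i}$. By eq.~\eqref{eq:quasi}, under $u\mapsto u+\tau\gamma$ it is multiplied by
\[
 (-1)^{\sum n_im_i}\exp\Big(\pi\ii\sum_in_im_i\big(\tau n_i-\eps m_i+2\rho_i(u)\big)+2\pi\ii\,\kappa(\beta,\gamma)\Big)\ .
\]
This is independent of $u$ for all $\beta,\gamma$ exactly when the first condition holds. In that case the sum in the exponent vanishes, and $\sum n_im_i\equiv\sum n_im_i^2=0$ modulo $2$. Only $\ee^{2\pi\ii\kappa(\beta,\gamma)}$ remains.
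\end{proof}

The first condition is the vanishing of the gauge anomaly. For $\Psi_0=1$ the second combines the Adler--Bell--Jackiw anomalies of the flavor symmetry and of the R-symmetry, as in refs.~\cite{CKW,BCJ}. We assume eq.~\eqref{eq:anomaly} from now on.

\subsection{The Module of Ward Identities}

For $k\in\bZ$ let $D_{i,k}\subset A$ be the divisor on which $x_i=k\eps$ in $E$, and let
\begin{equation}
 I_u=\{\,i\ |\ u\in D_{i,k}\text{ for some }k\,\}\ .
\end{equation}
We call the fugacities \emph{massive} if the following holds.
\begin{itemize}
\item[(M)] For each $u\in A$ there is a $\beta\in\Lambda$ with $\rho_i(\beta)>0$ for all $i\in I_u$.
\end{itemize}
Equivalently, fields that become massless at the same holonomy never form a $T$-invariant monomial. We assume (M) throughout. It holds for generic non-anomalous fugacities in the main examples of Section~\ref{sec:examples}, where we also show that it cannot be dropped. Under (M), zero weights contribute only non-zero constants to the formulas below.

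For $a\in\bZ^N$ let $\cF_a$ be the line bundle on $A$ whose local sections are the $g\in\Psi\cdot\bC(A)$ such that
\begin{equation}\label{eq:Fa}
 g\Big/\prod_i(x_i)_{-a_i}\quad\text{is holomorphic.}
\end{equation}
Raising $a_i$ by one allows one more pole, along $D_{i,a_i+1}$. Thus $\cF_a\subset\cF_{a'}$ whenever $a\le a'$ in each entry. With $\rho(\beta)=(\rho_i(\beta))_i$, eq.~\eqref{eq:cocycle} gives
\begin{equation}\label{eq:SF}
 S_\beta:\ \cF_a\xrightarrow{\ \sim\ }\cF_{a+\rho(\beta)}\ ,
\end{equation}
covering the translation by $\beta\eps$. The first Chern class of $\cF_a$ is the symmetric form
\begin{equation}\label{eq:level}
 K(a)=K+\sum_ia_i\,\rho_i^{\otimes2}\ .
\end{equation}
We use the Riemann--Roch and index theorems for abelian varieties \cite[\S16]{Mumford} in the following form. One has $\chi(\cF_a)=\det K(a)$. If $K(a)$ is positive definite, only $H^0(A,\cF_a)$ is non-zero. If it is negative definite, only $H^r(A,\cF_a)$ is non-zero.

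Let $\cF=\bigcup_a\cF_a$ and $\cM=H^0(A,\cF)$. Elements of $\cM$ have poles only along the $D_{i,k}$ with $k\ge1$. By a \emph{defect} we mean a $W$-invariant function $f$ with $\Delta f\in\cM$. This includes the elliptic genera of $\cN=(0,2)$ chiral and Fermi multiplets that have the required periodicity and poles. The group $\Lambda\rtimes W$ acts on $\cM$, and we define the \emph{Ward module}
\begin{equation}
 \cM_G=\cM\big/\big\langle\,hg-g\ \big|\ g\in\cM,\ h\in\Lambda_{\rm cor}\rtimes W\,\big\rangle\ ,\qquad Q^{[\beta]}\cdot g=S_{-\beta}\,g\ .
\end{equation}
It is a module over $R=\bC[\pi_1(G)]$. Averaging over $W$ shows that each of its elements is represented by a defect. For the theory $\cT$, the relation $Q\cdot1=S_{-1}1$ reads
\begin{equation}\label{eq:BCJward}
 Q\cdot1=\frac{\prod_{J}\vartheta(x_J)}{\prod_j\prod_{k=1}^{l_j}\vartheta(x_j-k\eps)}\ ,
\end{equation}
which is the Ward identity of ref.~\cite[Section 2.9]{BCJ}.

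\section{Finiteness of the Ward Module}\label{sec:finite}

In this section $G$ and $\eps$ are arbitrary. In particular, $q$ may be a root of unity or equal to one. We call $\zeta\in\operatorname{Hom}(\Lambda,\bR)$ \emph{regular} if it does not lie in a cone spanned by fewer than $r$ weights. We write $\cB(\zeta)$ for the set of $r$-element subsets $I\subset\{1,\dots,N\}$ with $\zeta\in\cone(\rho_I)$. For regular $\zeta$ these subsets are bases, and $\cB(\zeta)$ does not change under small perturbations of $\zeta$.

\begin{theorem}\label{thm:finite}
Assume eq.~\eqref{eq:anomaly} and \textup{(M)}.
\begin{enumerate}
\item[(i)] $\cM_G$ is a finitely generated projective $R$-module. It is free if $\pi_1(G)$ has no torsion.
\item[(ii)] $\cM$ is free over $\bC[\Lambda]$ of rank $\sum_{I\in\cB(\zeta)}|\det\rho_I|^3$, for every regular $\zeta$.
\item[(iii)] In a connected holomorphic family of parameters $(\nu,\eps)$ obeying eq.~\eqref{eq:anomaly}, the rank of $\cM_G$ is the same for all massive members.
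\item[(iv)] For $\eps=0$ and $\Psi_0=1$, multiplication of defects makes $\cM_G$ a commutative $R$-algebra.
\end{enumerate}
\end{theorem}

We first resolve the sheaf $\cF$ by line bundles and then read off the four statements in turn.

\subsection{A Resolution by Line Bundles}

Fix $c\in\bR^N$. The hyperplanes $\rho_i(\xi)+c_i\in\bZ$, for $\rho_i\ne0$, cut $\Lambda\otimes\bR$ into bounded convex cells. The lattice $\Lambda$ permutes the cells freely, with finitely many orbits. We label a relatively open cell $\sigma$ by
\begin{equation}
 a(\sigma)_i=\lfloor\rho_i(\xi)+c_i\rfloor\ ,\qquad\xi\in\sigma\ .
\end{equation}
If $\sigma'$ is a face of $\sigma$, then $a(\sigma')\ge a(\sigma)$. The cellular boundary map and the inclusions of line bundles therefore define a complex
\begin{equation}\label{eq:res}
 0\to\cC_r\to\dots\to\cC_0\to\cF\to0\ ,\qquad \cC_j=\bigoplus_{\dim\sigma=j}\cF_{a(\sigma)}\ .
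\end{equation}
It is $\Lambda$-equivariant by eq.~\eqref{eq:SF}, since $a(\sigma+\beta)=a(\sigma)+\rho(\beta)$. If all $c_i$ are equal it is also $W$-equivariant, where $W$ acts on the orientations of the cells as well.

\begin{lemma}\label{lem:res}
The complex \eqref{eq:res} is exact.
\end{lemma}

\begin{proof}
Fix $u\in A$ and put $I=I_u$. The stalk of $\cF_a$ at $u$ depends only on the entries $a_i$ with $i\in I$. These stalks form a functor from the ordered set $\bZ^I$ to vector spaces, whose direct limit is $\cF_u$. For any such functor $P$, define $\cC_\bullet(P)$ by the formula in eq.~\eqref{eq:res}. We claim that $\cC_\bullet(P)$ is a resolution of $\varinjlim P$.

For $b\in\bZ^I$ let $P^b(a)=\bC$ if $a\ge b$, and $P^b(a)=0$ otherwise. Then $\cC_\bullet(P^b)$ is the cellular chain complex of
\[
 \{\,\xi\ |\ \rho_i(\xi)+c_i\ge b_i\text{ for all }i\in I\,\}\ .
\]
This set is a union of cells, it is convex, and it is non-empty by (M). So the claim holds for $P^b$.

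Since $\operatorname{Hom}(P^b,P)=P(b)$, every $P$ has a left resolution by direct sums of the functors $P^b$. Both $\cC_\bullet$ and $\varinjlim$ are exact in $P$ and commute with direct sums. The two spectral sequences of the resulting double complex give the claim for $P$.
\end{proof}

\subsection{Freeness Over the Novikov Ring}

The gauge anomaly now enters a second time. Since $\sum_i\rho_i(\xi)\rho_i^{\otimes2}=0$, the Chern class \eqref{eq:level} attached to a cell is
\begin{equation}
 K(a(\sigma))=K+\sum_i\big(c_i-\{\rho_i(\xi)+c_i\}\big)\rho_i^{\otimes2}\ ,
\end{equation}
where the braces denote the fractional part. It stays bounded as $\xi$ varies. The form $\sum_i\rho_i^{\otimes2}$ is positive definite. Hence, if all $c_i$ are sufficiently negative, \emph{every} line bundle in eq.~\eqref{eq:res} has cohomology only in degree $r$. We fix such a $c$.

On the other hand, $\cF$ is the union of the bundles $\cF_{n\one}$ with $\one=(1,\dots,1)$, and these are positive for large $n$. Cohomology on $A$ commutes with direct limits and direct sums. So $H^k(A,\cF)=0$ for $k>0$, and the hypercohomology spectral sequence of eq.~\eqref{eq:res} has a single non-zero row. It gives an exact sequence of $\bC[\Lambda]$-modules
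\begin{equation}\label{eq:cores}
 0\to\cM\to H^r(A,\cC_r)\to\dots\to H^r(A,\cC_0)\to0\ .
\end{equation}
Each $H^r(A,\cC_j)$ is free of finite rank, because $\Lambda$ permutes the cells freely with finitely many orbits. The sequence therefore splits, one step at a time from the right. Thus $\cM$ is a direct summand of $H^r(A,\cC_r)$, and it is finitely generated and projective.

The Weyl group acts trivially on $\pi_1(G)$, so it acts $R$-linearly on $\cM\otimes_{\bC[\Lambda]}R$. The module $\cM_G$ consists of the coinvariants of this action, which form a direct summand. Finally, finitely generated projective modules over a Laurent polynomial ring over a field are free \cite{Swan}. This proves (i) and the freeness in (ii).

\subsection{The Rank}

Taking the alternating sum of ranks in eq.~\eqref{eq:cores} gives
\begin{equation}\label{eq:euler}
 \rank\cM=\sum_{\sigma\bmod\Lambda}(-1)^{\dim\sigma}\,p(a(\sigma))\ ,\qquad p(a)=\det K(a)\ .
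\end{equation}
The polynomial $p$ has degree $r$. By the Cauchy--Binet formula its top-degree part is $\sum_{|I|=r}(\det\rho_I)^2\prod_{i\in I}a_i$.

Choose $c$ generic, so that each vertex $v$ lies on exactly $r$ hyperplanes, labeled by a basis $I$. Perturb $\zeta$ so that it lies on no hyperplane spanned by weights. Then $\zeta$ attains its maximum on each closed cell at a unique vertex, and we group the cells by this vertex.

At $v$ write $\zeta=\sum_{i\in I}\zeta_i\rho_i$, with all $\zeta_i\ne0$. The cells with top vertex $v$ correspond to the subsets $J\subset I$. On the cell $\sigma_J$ the function $\rho_i(\xi-v)$ has the sign of $-\zeta_i$ for $i\in J$, and it vanishes for $i\in I\setminus J$. With $\mathbf e_i$ the standard basis of $\bZ^N$, we get
\begin{equation}
 \dim\sigma_J=|J|\ ,\qquad a(\sigma_J)=a(v)-\sum_{i\in J,\ \zeta_i>0}\mathbf e_i\ .
\end{equation}
If some $\zeta_i$ is negative, the cells with and without $i$ cancel in eq.~\eqref{eq:euler}. Otherwise $I\in\cB(\zeta)$, and the sum over $J$ is the $r$-fold finite difference of $p$ in the directions $I$. It equals $(\det\rho_I)^2$. Modulo $\Lambda$ there are $|\det\rho_I|$ vertices with label $I$. This proves (ii).

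For (iii) take all $c_i$ equal, and let $\bC_\psi$ be a character of $\pi_1(G)$. The split sequence \eqref{eq:cores} stays exact after tensoring with $\bC_\psi$ and taking $W$-invariants. So the dimension of the fiber of $\cM_G$ at $\psi$ is the alternating sum of the dimensions of
\[
 \big(H^r(A,\cC_j)\otimes_{\bC[\Lambda]}\bC_\psi\big)^W\ .
\]
These spaces are defined whether or not (M) holds. Before taking invariants they form holomorphic vector bundles with a $W$-action over the parameter space. The multiplicity of the trivial representation in such a bundle is constant.

\subsection{The Twisted Chiral Ring}

Let $\eps=0$ and $\Psi_0=1$, and put $U=A\setminus\bigcup_iD_{i,0}$. A defect is a $W$-invariant rational function with at most simple poles on $U$, along the divisors $\ker\alpha$. The reflection in $\alpha$ fixes $\ker\alpha$ pointwise and reverses its normal direction. An invariant function thus has even order there, and such poles do not occur. The defects therefore form the ring $\cO(U)^W$.

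At $\eps=0$ the operators $S_\beta$ are multiplications. Hence multiplication by $\cO(U)^W$ commutes with $\Lambda\rtimes W$ and descends to $\cM_G$. As $\cM_G$ is generated by $\Delta$ over $\cO(U)^W$, it is a quotient ring of $\cO(U)^W$, on which $R$ acts by module endomorphisms. This proves (iv) and completes the proof of Theorem~\ref{thm:finite}. \qed

\medskip
For an abelian theory the ring is $\cO(U)$, with the Novikov variables given by the vacuum equations of refs.~\cite{NS,CKW},
\begin{equation}
 Q^\beta=\prod_i\vartheta(x_i)^{\rho_i(\beta)}\ .
\end{equation}
The theorem says that this map $U\to(\bC^*)^r$ is finite and flat. The number of vacua, counted with multiplicity, is given by eq.~\eqref{eq:introrank} for \emph{every} value of $Q$. In contrast, the two-dimensional conifold relation $(u+\nu_1)(u+\nu_2)=Q(u-\nu_3)(u-\nu_4)$ loses a root at $Q=1$.

\section{The Vortex Partition Function and the Higgs Branch}\label{sec:higgs}

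We now show that $\cM_G$ is exactly the module spanned by the vortex partition functions. In this section $G$ is a product of general linear groups, which includes all tori, and $V$ is any representation obeying eq.~\eqref{eq:anomaly}. We assume (M) and that $\eps$ has infinite order in $E$. After describing the relevant fixed loci, we define the vortex sums and prove that they are complete.

\subsection{Phases and Fixed Loci}

A \emph{regular phase} is a $\zeta\in\operatorname{Hom}(\pi_1(G),\bR)$ that is regular in the sense of Section~\ref{sec:finite}. Generic Fayet--Iliopoulos parameters of abelian theories and of quiver theories are regular. The Higgs branch $X_H$ is the symplectic quotient of $V$ at level $\zeta$. Regularity implies that all stabilizers are finite. Indeed, after conjugating a stabilizing circle into $T$, the weights occurring in the point would lie in a hyperplane and have $\zeta$ in their cone.

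After a small perturbation, $\zeta$ is injective on $\pi_1(G)$. The Novikov field $\bK$ consists of the series $\sum_dc_dQ^d$ that have finitely many terms with $\zeta(d)\le t$ for each $t$. Its subring $\bK_0$ of series with $\zeta(d)\ge0$ is local, with maximal ideal $\fm$ and residue field $\bC$.

Consider the group $E_\eps=\bC/(\bZ+\tau\bZ+\eps\bZ)$. For $o\in\Lambda\otimes E_\eps$ let $I_o$ be the set of $i$ with $x_i(o)=0$ in $E_\eps$, and let $V_o\subset V$ be the span of the corresponding weight vectors. The roots with $\alpha(o)=0$ define a block-diagonal subgroup $G_o$, which acts on $V_o$. Its Weyl group $W_o$ is the stabilizer of $o$ in $W$. Let $Y_o$ and $X_o$ be the quotients of $V_o$ at level $\zeta$ by $T$ and by $G_o$, respectively. By (M) they are compact orbifolds, possibly empty.

The cohomology of the toric orbifold $Y_o$ is \cite[Chapters 12 and 14]{CLS}
\begin{equation}\label{eq:SR}
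 H_o=\bC[\ft]\Big/\Big(\prod_{i\in J}\rho_i\ \Big|\ J\subset I_o,\ \zeta\notin\cone(\rho_{I_o\setminus J})\Big)\ ,
\end{equation}
and its dimension is the number of $I\in\cB(\zeta)$ with $I\subset I_o$. The group $E_\eps$ is divisible and has $m^3$ points of order dividing $m$. For a basis $I$, the equations $x_i(o)=0$ with $i\in I$ therefore have $|\det\rho_I|^3$ solutions. With $H=\bigoplus_oH_o$, Theorem~\ref{thm:finite}(ii) gives
\begin{equation}\label{eq:dim}
 \dim H=\sum_{I\in\cB(\zeta)}|\det\rho_I|^3=\rank\cM\ .
\end{equation}

Let $\Delta_o$ be the product of the positive roots of $G_o$. Martin's theorem \cite[Theorem A and its extension to orbifolds]{Martin}, see also ref.~\cite{ES}, states that $H^\bullet(X_o)=H_o^{W_o}/\operatorname{ann}(\Delta_o^2)$. Every anti-invariant polynomial is $\Delta_o$ times an invariant one. So if $h$ is invariant and $h\Delta_o^2=0$, then $h\Delta_o$ pairs to zero with all classes on $Y_o$, and $h\Delta_o=0$ by Poincar\'e duality. Division by $\Delta_o$ thus gives an isomorphism
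\begin{equation}\label{eq:martin}
 \{\text{$W_o$-anti-invariants in }H_o\}\ \simeq\ H^\bullet(X_o)\ .
\end{equation}

\subsection{The Vortex Partition Function}

For each $o$ with $H_o\ne0$ we choose a lift $u_o\in\ft$, fixed by $W_o$, such that
\begin{equation}\label{eq:base}
 x_i(u_o)=k_i\,\eps\ \text{ in }E\ ,\qquad k_i\le0\ ,\qquad i\in I_o\ .
\end{equation}
To find one, start from any $W_o$-fixed lift and subtract a large multiple of $\beta\eps$, where $\beta$ is the sum over $W_o$ of a vector supplied by (M). We choose the lifts so that $u_{wo}=wu_o$.

Every $g\in\cM$ is holomorphic at $u_o$. Let $[g]_o\in H_o$ be the class of its Taylor series in $u-u_o$, and set
\begin{equation}\label{eq:vortex}
 \bI_o(g)=\sum_{\beta\in\Lambda}Q^{[\beta]}\,[S_\beta g]_o\ .
\end{equation}
To see that this lies in $H_o\otimes\bK$, take $g\in H^0(A,\cF_a)$. By eqs.~\eqref{eq:Fa} and \eqref{eq:SF}, the class $[S_\beta g]_o$ is divisible by the product of those $\rho_i$, $i\in I_o$, for which $a_i+\rho_i(\beta)<k_i$. By eq.~\eqref{eq:SR} it vanishes unless there is an $I\in\cB(\zeta)$ with $I\subset I_o$ and
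\begin{equation}\label{eq:cone}
 \rho_i(\beta)\ge k_i-a_i\quad\text{for all }i\in I\ .
\end{equation}
Since $\zeta$ is a positive combination of the basis $\rho_I$, only finitely many such $\beta$ have $\zeta(\beta)$ below a given bound.

Shifting the summation variable gives $\bI_o(S_{-\gamma}g)=Q^{[\gamma]}\bI_o(g)$. The map $\bI=\bigoplus_o\bI_o$ is also $W$-equivariant, where $W$ acts on $H$ by its natural action times the sign. For a defect $f$ the series $\bI_o(\Delta f)$ is thus anti-invariant under $W_o$. Near $u_o$ the function $\Delta$ is $\Delta_o(u-u_o)$ times an invariant unit. Using eq.~\eqref{eq:martin}, we define the \emph{vortex partition function with the defect $f$} as
\begin{equation}
 Z_o(f)=\Delta^{-1}\,\bI_o(\Delta f)\ \in\ H^\bullet(X_o)\otimes\bK\ .
\end{equation}
For the theory $\cT$ with generic fugacities and $\zeta>0$, the choices $u_o=-\nu_J$ and $f=1$ give back the series of ref.~\cite{BCJ}.

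Finally, let $F$ be the compact torus that rotates the irreducible summands of $V$. The $\nu_i$ generate a subgroup $\Xi\subset E_\eps$, which is a quotient of the character lattice of $F$. It defines the closed subgroup $F_\nu=\operatorname{Hom}(\Xi,\mathrm U(1))$ of $F$.

\begin{theorem}\label{thm:vortex}
In every regular phase, the vortex partition functions induce an isomorphism
\begin{equation}\label{eq:iso}
 \cM_G\otimes_R\bK\ \xrightarrow{\ \sim\ }\ \bigoplus_{o\bmod W}H^\bullet(X_o)\otimes\bK\ .
\end{equation}
If the gauge group acts freely on the solutions of the D-term equations, then $\bigsqcup_{o\bmod W}X_o=X_H^{F_\nu}$, and $\cM_G$ is free of rank $\chi(X_H)$.
\end{theorem}

\subsection{Completeness of the Vortex Solutions}

We first prove that
\begin{equation}\label{eq:abiso}
 \bI:\ \cM\otimes_{\bC[\Lambda]}\bK\longrightarrow H\otimes\bK
\end{equation}
is an isomorphism. By eq.~\eqref{eq:dim} it suffices to prove that it is surjective. The idea is to construct defects with prescribed leading terms.

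\paragraph{An interpolation statement:}
For each subset $I$ with $\zeta\notin\cone(\rho_I)$, Farkas' lemma gives a $\gamma_I\in\Lambda$ with $\zeta(\gamma_I)>0$ and $\rho_i(\gamma_I)\le0$ for $i\in I$. Let $B$ be the finite set of these vectors. Write $\rho(\gamma)^+$ for the vector with entries $\max(\rho_i(\gamma),0)$. For $n\ge0$ put
\begin{equation}
 \cP=\cF_{n\one}\ ,\qquad \cP(-D_\gamma)=\cF_{n\one-\rho(\gamma)^+}\ ,\qquad
 \cP'=\sum_{\gamma\in B}\cP(-D_\gamma)\subset\cP\ .
\end{equation}
The effective divisor $D_\gamma$ is a sum of divisors $D_{i,k}$ with $\rho_i(\gamma)>0$. If $\zeta\notin\cone(\rho_{I_u})$, then $D_{\gamma_{I_u}}$ does not contain $u$. So for $u\in\bigcap_\gamma D_\gamma$ the set $I_u$ contains a basis, and there are only countably many such $u$. Being Zariski closed, $\bigcap_\gamma D_\gamma$ is finite.

Consider the Koszul complex of the divisors $D_\gamma$, tensored with $\cP$. Its terms are sums of the bundles $\cP(-\sum_{\gamma\in B'}D_\gamma)$ with $B'\subset B$. We fix $n$ so large that all of these are positive. The homology sheaves have finite support, and the zeroth one is $\cP/\cP'$. Neither the terms nor the homology sheaves have higher cohomology. Comparing the two hypercohomology spectral sequences, as in ref.~\cite[Appendix B]{Laz}, shows that
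\begin{equation}\label{eq:interp}
 H^0(A,\cP)\longrightarrow\bigoplus_{u\in A}\cP_u/\cP'_u\quad\text{is surjective.}
\end{equation}

\paragraph{Leading terms:}
Let $\fa_o(\beta)\subset H_o$ be the image of the stalk of $\cF_{n\one+\rho(\beta)}$ at $u_o$. Then $\fa_o(0)=H_o$ by eq.~\eqref{eq:base}. By eq.~\eqref{eq:cone}, the set $\Sigma$ of pairs $(o,\beta)$ with $\fa_o(\beta)\ne0$ and $\zeta(\beta)\le0$ is finite. Define the finitely generated $\bK_0$-module
\begin{equation}
 \cL=\sum_{(o,\beta)\in\Sigma}\bK_0\cdot Q^{[\beta]}\,\fa_o(\beta)\ \subset\ H\otimes\bK\ .
\end{equation}
It contains $H$. Hence terms with $\zeta(\beta)>0$ lie in $\fm\cL$, and $Q^{[\beta]}\fa_o(\beta)\subset\cL$ for all $\beta$. For $g\in H^0(A,\cP)$ we obtain
\begin{equation}\label{eq:lead}
 \bI(g)\equiv\sum_{(o,\beta)\in\Sigma}Q^{[\beta]}\,[S_\beta g]_o\mod\fm\cL\ .
\end{equation}

The term $(o,\beta)$ depends only on the germ of $g$ at the point $u_o-\beta\eps\in A$. By eq.~\eqref{eq:SF} it takes every value in $Q^{[\beta]}\fa_o(\beta)$ as this germ varies in $\cP$. If the germ lies in $\cP(-D_\gamma)\subset\cF_{n\one-\rho(\gamma)}$, the term lies in
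\[
 Q^{[\beta]}\fa_o(\beta-\gamma)=Q^{[\gamma]}\cdot Q^{[\beta-\gamma]}\fa_o(\beta-\gamma)\subset\fm\cL\ .
\]
So modulo $\fm\cL$ the term depends only on the germ modulo $\cP'$.

The points $u_o-\beta\eps$ are pairwise distinct, because $\eps$ has infinite order. By eq.~\eqref{eq:interp} the terms in eq.~\eqref{eq:lead} can therefore be prescribed independently. Thus $H^0(A,\cP)$ maps onto $\cL/\fm\cL$. By Nakayama's lemma its image generates $\cL$ over $\bK_0$, and so it spans $H\otimes\bK$ over $\bK$. This proves that the map \eqref{eq:abiso} is an isomorphism. Taking $W$-invariants and using eq.~\eqref{eq:martin} gives eq.~\eqref{eq:iso}.

\paragraph{Smooth Higgs branches:}
Suppose that the compact gauge group acts freely on the D-term locus, and let $\phi$ be a point of this locus whose orbit is fixed by $F_\nu$. There is a unique homomorphism $\varphi$ from $F_\nu$ to the gauge group with $\varphi(t)\,t\,\phi=\phi$ for all $t\in F_\nu$. In a product of unitary groups, $\varphi$ is conjugate to a homomorphism into the maximal torus, which is unique up to $W$. Such a homomorphism is an element $o\in\Lambda\otimes\Xi$. Its centralizer is the compact form of $G_o$, and the condition on $\phi$ says that $\phi\in V_o$.

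For any $o\in\Lambda\otimes E_\eps$, the D-term equations of $G$ and of $G_o$ agree on $V_o$. Indeed, the component of the moment map along a root $\alpha$ pairs two weights of one summand that differ by $\alpha$, and both lie in $I_o$ only if $\alpha(o)=0$. If these equations have a solution, freeness implies that the $\rho_i$ with $i\in I_o$ generate the character lattice of $T$. Then $o\in\Lambda\otimes\Xi$, and the solution gives a fixed point. Altogether $X_H^{F_\nu}=\bigsqcup_{o\bmod W}X_o$.

The torus $F$ acts on $X_H$ and on $X_H^{F_\nu}$ with the same fixed points, so these spaces have the same Euler characteristic. By eq.~\eqref{eq:martin} the $X_o$ have only even cohomology. Hence the right-hand side of eq.~\eqref{eq:iso} has dimension $\chi(X_H)$. With Theorem~\ref{thm:finite}(i) this completes the proof of Theorem~\ref{thm:vortex}. \qed

\subsection{Ward Identities and Phases}

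Let us spell out what the two theorems say about the vortex partition functions. Fix defects $f_1,\dots,f_m$ that represent a basis of the free module $\cM_G$.

\paragraph{Closure and completeness:}
For every defect $f$ there are unique Laurent polynomials $P_1,\dots,P_m\in R$ with
\begin{equation}\label{eq:closure}
 Z_o(f)=\sum_{a=1}^mP_a(Q)\,Z_o(f_a)\quad\text{for all }o\ .
\end{equation}
The components of the $Z_o(f_a)$ form an invertible $m\times m$ matrix over $\bK$. Since a free module embeds in its extension to $\bK$, a linear relation over $R$ holds among the partition functions in all vacua of a phase if and only if it holds in $\cM_G$.

\paragraph{Independence of the phase:}
The module $\cM_G$ does not depend on $\zeta$. So the \emph{same} polynomials $P_a$ appear in eq.~\eqref{eq:closure} in every regular phase, and no analytic continuation is needed to compare phases. In particular, all smooth Higgs branches in regular phases have the same Euler characteristic.

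\paragraph{Shifts of the flavor fugacities:}
Let $s\in\bZ^N$ be constant on the summands of $V$, and put $\mu_s=\prod_i(x_i)_{s_i}$. By eq.~\eqref{eq:cocycle}, multiplication by $\mu_s$ commutes with $\Lambda\rtimes W$ and identifies the Ward module for $(\nu+s\eps,\Psi_0)$ with the one for $(\nu,\mu_s\Psi_0)$. Choose bases $f_a$ and $f'_b$ of the two modules, and take $k_i\le-|s_i|$ in eq.~\eqref{eq:base}, so that $\mu_s$ is a unit at $u_o$. Then
\begin{equation}
 [\mu_s]_o\,Z_o^{\nu+s\eps}(f_a)=\sum_{b=1}^mM_{ab}(Q)\,Z_o^{\nu}(f'_b)\ ,\qquad M\in\mathrm{GL}_m(R)\ .
\end{equation}
This is a finite system of contiguity relations, and it is non-singular for all $Q$.

\paragraph{The rank of the twisted chiral ring:}
Suppose that $\nu$ is non-anomalous and massive at $\eps=0$, and that the theory has non-anomalous R-charges $\mathfrak q_i$. The family $\nu_i+\mathfrak q_i\eps/2$ obeys eq.~\eqref{eq:anomaly} with $\Psi_0=1$. Condition (M) fails only if one of countably many intersections $\bigcap_{i\in I}D_{i,k_i}$ is non-empty. Each of these is a closed analytic condition on $\eps$ that fails at $\eps=0$. So all but countably many $\eps$ are massive and of infinite order. By Theorem~\ref{thm:finite}(iii), the ring of Theorem~\ref{thm:finite}(iv) is then free of rank $\chi(X_H)$ over $R$, for any smooth Higgs branch in a regular phase.

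\section{Explicit Examples}\label{sec:examples}

\paragraph{The $\mathrm U(1)$ theory $\cT$:}
Here $n+1=\sum_jl_j^3$, and we take $n\ge1$ and $\Psi_0=1$. We label the positively charged fields by $J$ and the negatively charged ones by $j$. Condition (M) says that $l_j\nu_J+\nu_j\ne0$ in $E_\eps$ for all $J$ and $j$. This holds for generic solutions of eq.~\eqref{eq:anomaly}. We also assume that the $\nu_J$ are distinct in $E_\eps$.

In rank one, a coarser complex suffices. For any $a$, attach $\cF_{a+\rho(d)}$ to the vertex $d\in\bZ$ and $\cF_{a+\rho(d)-\rho(1)^+}$ to the edge $[d-1,d]$. The label of an edge is the minimum of the labels of its ends, and the proof of Lemma~\ref{lem:res} applies without change.

Choose $a=\rho(1)^++\mathbf e_1-\mathbf e_2$. The edges then carry translates of $\cO(D_{1,1}-D_{2,0})$, which is a non-trivial bundle of degree zero and has no cohomology. Hence $\cM=\bigoplus_dS_dH^0(E,\cF_a)$. With $\varpi=\vartheta'/\vartheta$, a basis of $\cM$ over $\bC[Q^{\pm1}]$ is
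\begin{equation}\label{eq:basis}
\begin{gathered}
 f_1=1\ ,\qquad f_2=\varpi(x_1-\eps)-\varpi(x_1-2\eps)\ ,\\
 f_J=\varpi(x_1-\eps)-\varpi(x_J-\eps)\ ,\qquad J=3,\dots,n+1\ .
\end{gathered}
\end{equation}
Each of $f_2,\dots,f_{n+1}$ is an elliptic function with two simple poles. Up to a constant it is thus the elliptic genus of two chiral and two Fermi multiplets. Every defect, including the right-hand side of eq.~\eqref{eq:BCJward}, reduces uniquely to these $n+1$ defects.

For $\zeta>0$ the solutions are the $n+1$ series attached to the fixed points of $\mathbb P^n$. For $\zeta<0$ the $j$-th field contributes $l_j^3$ series. For instance, the charges $(1^8,-2)$ relate the eight vacua of $\operatorname{Tot}(\cO(-2)\to\mathbb P^7)$ to the $2^3$ sectors of $[\bC^8/\bZ_2]$. Multiplying all charges by $\ell$ multiplies the rank by $\ell^3$, in agreement with the cubed decomposition predicted for gerbes in ref.~\cite{CSZ}.

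\paragraph{$\mathrm U(k)$ with $n_f>k$ flavors:}
As observed in ref.~\cite{BCJ}, the R-symmetry cannot be non-anomalous for both $\mathrm{SU}(k)$ and the central $\mathrm U(1)$. We take $\Psi_0=\vartheta(u_1+\dots+u_k+t)$, which corresponds to one Fermi multiplet in the determinant representation. Then $K$ is $k$ times the standard form on $\Lambda=\bZ^k$. If $\nu_J$ and $\nu'_J$ denote the parameters of the fundamentals and anti-fundamentals, eq.~\eqref{eq:anomaly} reduces to the $\mathrm{SU}(k)$ condition
\begin{equation}
 \sum_J(\nu_J+\nu'_J)\equiv(n_f-k)\,\eps\mod\bZ\ .
\end{equation}
Condition (M) reads $\nu_J+\nu'_{J'}\ne0$ in $E_\eps$, and it holds generically. The Higgs branch is a vector bundle over $\operatorname{Gr}(k,n_f)$. So the Ward module is free of rank $\binom{n_f}{k}$ over $\bC[Q^{\pm1}]$, and the vortex partition functions of either phase solve it completely.

\paragraph{A massless theory:}
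Take the charges $(1,-1)$ with $\nu_1+\nu_2=\eps$ and $\Psi_0=1$. Eq.~\eqref{eq:anomaly} holds, but (M) fails. One finds $b_d=(-1)^d$, so the defect $1$ is annihilated by $Q+1$, and $\cM$ is not projective. Hence (M) cannot be omitted from Theorem~\ref{thm:finite}.

\section{Conclusions}

In this paper we proved that the surface defects of an anomaly-free four-dimensional $\cN=1$ gauge theory with massive fugacities close under Ward identities on a finite projective module over the uncompleted Novikov ring. For products of unitary groups we proved that the vortex partition functions of each regular phase give all of its solutions. The Ward module is thus a single polynomial object whose expansions in the various phases produce the cohomology of the flavor fixed loci, from which equivariant elliptic cohomology is built \cite{Groj}. Anomaly cancellation was used twice: it makes the shift operators act, and it keeps the Chern classes in the cellular resolution bounded.

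Several questions remain open:
\begin{itemize}
\item Theorem~\ref{thm:finite} holds for all connected reductive groups, whereas Theorem~\ref{thm:vortex} uses that commuting unitary matrices can be diagonalized together. For other groups, flat connections that do not lie in a maximal torus have to be taken into account.
\item We have not compared the ring of Theorem~\ref{thm:finite}(iv) with a product defined by stable maps, such as the one of ref.~\cite{BHL}.
\item When (M) fails, torsion can appear at special values of $Q$. It would be useful to describe these values in terms of the non-compact fixed loci.
\end{itemize}

\end{document}
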